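# Pointwise Lipschitz regularization under the Priola–Wang condition, and sharpness of the square-Dini threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porretta and Priola proved a global sup-norm gradient bound for parabolic equations with unbounded, barely continuous coefficients. We replace it by a pointwise, dimension-free $L^p$ bound with the sharp threshold for $p$. We also remove all their hypotheses on the coefficients except ellipticity and the local one-sided condition. The method extends to Bellman–Isaacs equations. Finally, we show that the integrability in the remaining condition cannot be weakened, even with zero drift. This answers a question of Porretta and Priola in the negative.

## 1. Introduction

On $\mathbb R^N$ consider
$$A=\operatorname{tr}(q(x)D^2)+b(x)\cdot D,\qquad q=\lambda I+\sigma\sigma^T,\qquad \lambda>0,$$
where $b$ and the matrix field $\sigma$ are continuous. For $x\ne y$ write
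$$r=|x-y|,\qquad e=(x-y)/r,\qquad \Sigma=\sigma(x)-\sigma(y).$$
Matrix norms are Hilbert–Schmidt. For $m>1$ put $m'=m/(m-1)$ and consider the condition
$$\|\Sigma\|^2+(m-2)|\Sigma^Te|^2+(b(x)-b(y))\cdot(x-y)\le r\,g(r)\quad\text{for }0<r\le1, \tag{H$_m$}$$
where $0\le g\in C((0,1])$ and $G:=\int_0^1g<\infty$. The Priola–Wang condition is $(H_2)$, and $(H_m)$ becomes weaker as $m$ decreases. We sometimes also assume
$$G_*:=\int_0^1\sqrt{g(r)/r}\,dr<\infty. \tag{D}$$
If $b=0$ and $\sigma$ has modulus of continuity $\omega$, one can take $g$ proportional to $\omega^2/r$. Then $G<\infty$ is the square-Dini condition and (D) is the Dini condition.

A *Lyapunov function* is a positive $\varphi\in C^{1,2}([0,T]\times\mathbb R^N)$ with $\varphi_t\ge A\varphi$ and $\varphi\to\infty$ as $|x|\to\infty$, uniformly in $t$. We call $u\in C([0,T]\times\mathbb R^N)$ *admissible* if $u=o(\varphi)$ as $|x|\to\infty$, uniformly in $t$, for some Lyapunov function $\varphi$. The diffusion semigroup of $A$ is denoted by $P_t$.

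### Previously known results

Priola and Wang [PW] proved $\|DP_tf\|_\infty\le C(t\wedge1)^{-1/2}\|f\|_\infty$ under $(H_2)$ and non-explosion.

Porretta and Priola [PP, Theorem 1.1] assume that $(H_2)$ holds for all $r>0$, that $rg(r)\to0$ at $0$, that $g(r)=O(r)$ at infinity, and that a Lyapunov function exists. They prove that an admissible viscosity solution of $u_t=Au$ with $|u(0,x)-u(0,y)|\le k_0+k_\alpha r^\alpha+k_1r$, where $0<\alpha<1$, satisfies
$$\|Du(t)\|_\infty\le C_T\big(k_0t^{-1/2}+k_\alpha t^{(\alpha-1)/2}+k_1\big). \tag{1}$$
They extend this to nonlinear equations, including Bellman–Isaacs equations. In [PP, Remark 3.9] they ask whether the gradient bound holds when $b=0$ and $\sigma$ is only uniformly continuous. It does if $q$ is also bounded, by Stewart [St].

Pointwise bounds, such as $|DP_tf|^2\le Ct^{-1}P_tf^2$, are known under other hypotheses:

- for smooth or one-sided Lipschitz coefficients, corresponding to $g(r)=Kr$ [EL, RW];
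- for Dini drifts with a differentiable noise coefficient [W];
- for bounded Hölder $q$ and drifts of linear growth, through heat kernel bounds whose constants depend on the dimension [MPZ].

Recently Xia, Xie and Zhang [XXZ] obtained pointwise bounds for locally Hölder $q$ and locally singular $b$. Their constants depend on $N$, on local norms of the coefficients and on the local ellipticity ratio. To my knowledge, under $(H_2)$ itself only sup-norm bounds of type (1) were known, and the question in [PP] was open.

### New results

**Theorem 1.** Assume only $(H_m)$ for some $m>1$, and let $p>m'$ and $T>0$. Then the diffusion does not explode. There is $C=C(\lambda,g,m,p,T)$, independent of $N$, such that the following hold for $0<t\le T$.

**(a)** Let $f$ and $k\ge0$ be real Borel functions with
$$|f(x)-f(y)|\le\big(k(x)+k(y)\big)\big(\sqrt t+|x-y|\big)\quad\text{for all }x,y. \tag{2}$$
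Then, whenever $P_tk^p(x)$ and $P_tk^p(y)$ are finite,
$$|P_tf(x)-P_tf(y)|\le C|x-y|\Big[\big(P_tk^p(x)\big)^{1/p}+\big(P_tk^p(y)\big)^{1/p}\Big]. \tag{3}$$

**(b)** If (D) holds, then (a) also holds for $p=m'$.

**(c)** If $h\ge0$ is bounded and Borel and $|h(x)-h(y)|\le\sqrt t+|x-y|$, then $(P_th^m)^{1/m}$ is $C$-Lipschitz.

**(d)** Every continuous $u$ that is $o(|x|^m)$, uniformly in $t$, is admissible. Every admissible viscosity solution of $u_t=Au$ equals $P_tu(0,\cdot)$.

Taking $m=2$ and the constant $k=k_0t^{-1/2}+k_\alpha t^{(\alpha-1)/2}+k_1$ gives (1) under the local condition alone. Taking $k=|f|/\sqrt t$ gives, for bounded Borel $f$,
$$|DP_tf|\le Ct^{-1/2}\big(P_t|f|^p\big)^{1/p}.$$
Under the Priola–Wang condition this holds for every $p>2$. If $\sigma$ is square-Dini continuous and $(b(x)-b(y))\cdot e\le g(r)$, then $(H_m)$ holds for all $m$, and every $p>1$ is allowed. If $m>2$, or if $m=2$ and (D) holds, we obtain the dimension-free reverse Poincaré inequality
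$$|DP_tf|^2\le Ct^{-1}\big(P_tf^2-(P_tf)^2\big).$$

Next let $\mathcal A=\{A^{ij}\}$ be a family of operators satisfying $(H_m)$ with the same $\lambda$ and $g$. Assume that their coefficients are uniformly bounded and equicontinuous on compact sets. Lyapunov functions are now required to be common to all $A\in\mathcal A$. Consider
$$u_t=\sup_j\inf_iA^{ij}u. \tag{4}$$
Call $\mathcal A$ *regular* if on each compact set its coefficients are Hölder continuous uniformly in $i,j$. In that case, for $h\in C_b(\mathbb R^N)$, let $S_th$ be the bounded solution of $v_t=\sup_{A\in\mathcal A}Av$ with $v(0)=h$.

**Theorem 2.** Every continuous $u$ that is $o(|x|^m)$, uniformly in $t$, is admissible for $\mathcal A$. Let $u$ be an admissible viscosity solution of (4), let $0<t\le T$, and let $f=u(0,\cdot)$ satisfy (2) with $0\le k\in C_b(\mathbb R^N)$.

**(a)** If $k$ is constant, then $\|Du(t)\|_\infty\le Ck$.

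**(b)** If $\mathcal A$ is regular, then
$$|u(t,x)-u(t,y)|\le C|x-y|\Big[\big(S_tk^p(x)\big)^{1/p}+\big(S_tk^p(y)\big)^{1/p}\Big]$$
for $p>m'$, and also for $p=m'$ under (D).

In both cases $C=C(\lambda,g,m,p,T)$. In particular, no Hölder norm enters $C$.

**Theorem 3 (sharpness).**

**(a)** Let $N\ge6$. Let $\omega$ be continuous, concave and nondecreasing on $[0,1]$, with $\omega(0)=0$ and $\int_0^1\omega(r)^2\,dr/r=\infty$. There is a symmetric nonnegative matrix field $\sigma$ such that

- $\|\sigma(x)-\sigma(y)\|\le\omega(|x-y|)$ for $|x-y|\le1$;
- $q=I+\sigma^2$ is smooth;
- for $A=\operatorname{tr}(qD^2)$ and $f(x)=e^{-x_1^2-x_2^2}(x_1\cos x_3+x_2\sin x_3)$,
$$\|DP_tf\|_\infty=\infty\quad\text{for every }t>0.$$

**(b)** For $1<p<m'$, Theorem 1(a) is false, even with $N=1$ and $g=0$.

Thus, for $N\ge6$ and a concave modulus $\omega$, Lipschitz regularization holds for all drift-free operators whose $\sigma$ has modulus $\omega$ **if and only if** $\int_0^1\omega^2/r<\infty$.

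We treat autonomous equations without source terms, as in [PP, Theorem 1.1]. We do not settle the endpoint $p=m'$ without (D), or Theorem 3(a) for $2\le N\le5$.

**Method and credit.** We use reflection coupling [LR, CL, PW] in the analytic form of [IL] and [PP, Appendix A], and our barrier is adapted from [PP]. Mixtures of reflection and synchronous coupling appear in [Eb]. Distances weighted by Lyapunov functions appear in [EGZ]. The new step is to estimate the *root* of a positive solution first, and then to use such solutions as weights for a coupling with a small reflected part.

## 2. Preliminaries

### The local condition controls infinity

For a unit vector $e$, put $Q_e(B)=\|B\|^2+(m-2)|B^Te|^2$. This quadratic form is nonnegative, so
$$\frac{Q_e(B_1+B_2)}{r_1+r_2}\le\frac{Q_e(B_1)}{r_1}+\frac{Q_e(B_2)}{r_2}\qquad(r_1,r_2>0). \tag{5}$$
Set $\Gamma(x,y)=Q_e(\Sigma)/r+(b(x)-b(y))\cdot e$. Then $(H_m)$ says that $\Gamma\le g(r)$ for $r\le1$.

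**Lemma 4.** For every $A\in\mathcal A$ we have $\Gamma(x,y)\le8Gr$ when $r\ge1$. If $V\ge1$ is smooth and equals $|x|^m$ for $|x|\ge2$, then $e^{Mt}V$ is a Lyapunov function for $\mathcal A$ when $M$ is large.

*Proof.* By (5), $\Gamma(x,y)\le\Gamma(x,z)+\Gamma(z,y)$ for $z$ in the open segment between $x$ and $y$. (Compare [CHJ, Proposition 2.20] in the monotone case.) For $r\le1$ this gives $\Gamma(x,y)\le g(\tau)+g(r-\tau)$ for $0<\tau<r$. Averaging in $\tau$ gives $\Gamma(x,y)\le2G/r$. For $r\ge1$, cut the segment into $n=\lceil r\rceil\le2r$ equal pieces to get $\Gamma(x,y)\le2Gn^2/r\le8Gr$.

Now let $|x|\ge2$ and $e=x/|x|$. Apply (5) with $B_1=\sigma(x)-\sigma(e)$, $B_2=\sigma(e)$, $r_1=|x|-1$ and $r_2=1$:
$$\frac{Q_e(\sigma(x))}{|x|}+b(x)\cdot e\le\Gamma(x,e)+Q_e(\sigma(e))+b(e)\cdot e\le8G|x|+c.$$
Here $c$ is uniform over $\mathcal A$. Since
$$A|x|^m=m|x|^{m-2}\big[\lambda(N+m-2)+Q_e(\sigma(x))+b(x)\cdot x\big],$$
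we obtain $AV\le MV$ for all $A\in\mathcal A$. ∎

This proves the admissibility assertions in Theorems 1 and 2.

### Standard facts

Facts (F1)–(F3) concern one operator with continuous coefficients, $q\ge\lambda I$, and a Lyapunov function.

**(F1)** The martingale problem is well posed and non-explosive. Two such diffusions have the same law until they leave an open set on which their coefficients agree. If the coefficients of such operators $A_n$ converge locally uniformly to those of $A$, then $P^n_tf\to P_tf$ pointwise for $f\in C_b$ [SV, Chapters 7, 10, 11].

**(F2)** Krylov's estimate holds: the space-time process spends zero time in any Lebesgue null set. Itô's formula holds for $W^{1,2}_{N+2,\mathrm{loc}}$ functions [Kr, Chapter 2].

**(F3)** Continuous viscosity solutions of $u_t=Au$ lie in $W^{1,2}_{s,\mathrm{loc}}$ for all $s<\infty$ and solve the equation almost everywhere [LW, CKS].

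**(F4)** For a regular family, the Bellman equation $v_t=\sup_AAv$ on a cylinder over a ball, with continuous boundary data, has a classical solution satisfying interior Schauder estimates [LW, CKS].

By (F4), exhaustion and the maximum principle with a Lyapunov function, $S_th$ exists and is unique. It is continuous for $t\ge0$ and $C^{1,2}$ for $t>0$. The semigroup $S_t$ is monotone and positively homogeneous, and it commutes with adding constants. For a single regular operator, $S_t=P_t$.

Fact (F2) implies that $P_t(x,\cdot)$ is absolutely continuous. Indeed, if $Z$ is a null set, then $(s,y)\mapsto P_{t-s}1_Z(y)$ vanishes almost everywhere. Hence $tP_t1_Z(x)=\int_0^tP_sP_{t-s}1_Z(x)\,ds=0$.

### Scaling

By Lemma 4, after replacing $g$ by $g(r\wedge1)+8Gr$ we may assume that $(H_m)$ holds for all $r$. The substitution $u(\ell^2s,\ell x)/\ell$ replaces $(\sigma,b,g)$ by
$$\big(\sigma(\ell\,\cdot),\ \ell b(\ell\,\cdot),\ \ell g(\ell\,\cdot)\big)$$
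and leaves $\lambda$ unchanged. The new values of $G$ and $G_*$ are $\int_0^\ell g$ and $\int_0^\ell\sqrt{g/r}$, which are at most their values at $\ell=\sqrt T$.

It therefore suffices to prove each estimate at $t=1$ or $t=2$. In Sections 3–5, constants depend only on $\lambda,m,p$ and an upper bound for $G$, and also on one for $G_*$ when (D) is used.

## 3. Coupling and barriers

Let $\eta:(0,1]\to(0,1]$ be continuous, and put $\eta(r)=0$ for $r>1$. For $A\in\mathcal A$ and $x\ne y$ define
$$\mathcal L=A_x+A_y+2\sum_{k,l}c_{kl}\,\partial_{x_k}\partial_{y_l},\qquad c=\sigma(x)\sigma(y)^T+\lambda\big(I-2\eta(r)\,e\otimes e\big).$$
Its $2N\times2N$ diffusion matrix is nonnegative, because $I-2\eta\,e\otimes e$ has operator norm at most $1$.

For a function $\phi$ of $r$, direct computation gives
$$\mathcal L\phi=\big(4\lambda\eta+|\Sigma^Te|^2\big)\phi''+\frac{\phi'}r\Big(\|\Sigma\|^2-|\Sigma^Te|^2+(b(x)-b(y))\cdot(x-y)\Big).$$
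Put $\gamma=g$ on $(0,1]$ and $\gamma(r)=8Gr$ for $r>1$. If $\phi$ is positive, increasing and concave on $(0,\infty)$, then $\phi'/\phi\le1/r$. Therefore
$$\mathcal L\phi+(m-1)|\Sigma^Te|^2\frac{(\phi')^2}{\phi}\le4\lambda\eta\,\phi''+\gamma\,\phi'. \tag{6}$$
The second term on the left is not needed for sup-norm estimates. It is what makes pointwise estimates possible.

**Lemma 5 (comparison).** Let $u$ be an admissible viscosity solution of (4) on $[0,1]$. Let $\Psi(s,x,y)\ge0$ be continuous. Suppose that on $\{s>0,\ x\ne y\}$ it is $C^{1,2}$ and satisfies $\Psi_s\ge\mathcal L\Psi$ for every $A\in\mathcal A$. If $u(s,x)-u(s,y)\le\Psi(s,x,y)$ at $s=0$, then the same holds for all $s\in[0,1]$.

*Proof.* Let $u=o(\varphi)$ and
$$Z=\Psi+\varepsilon\varphi(s,x)+\varepsilon\varphi(s,y)+\frac{\varepsilon}{1-s}.$$
If $u(s,x)-u(s,y)-Z$ is positive somewhere, it attains its maximum at a point with $0<s<1$ and $x\ne y$. Fix $\delta>0$. The theorem on sums [CIL, Theorem 8.3] and the two viscosity inequalities give matrices $X,Y$ with $\operatorname{diag}(X,-Y)\le D^2Z+\delta I$ and
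$$Z_s\le\sup_{A\in\mathcal A}\big[\operatorname{tr}(q(x)X-q(y)Y)+b(x)\cdot D_xZ+b(y)\cdot D_yZ\big].$$
Taking the trace of the matrix inequality against the diffusion matrix of $\mathcal L$ gives $Z_s\le\sup_A\mathcal LZ+O(\delta)$. But $Z_s\ge\mathcal LZ+\varepsilon$ for every $A$, a contradiction for small $\delta$. Now let $\varepsilon\to0$. ∎

### The barrier

Given $\eta$ and $L\in[0,\infty]$, set
$$\mu(r)=\min\Big\{L,\frac{(m-1)\eta(r)}r\Big\},\qquad H(r)=\frac{1+g(r)}{4\lambda\eta(r)}+\mu(r)\quad(0<r\le1),$$
and $\mu(r)=0$ for $r>1$. Extend $H$ to a continuous nonnegative function on $(0,\infty)$ with $\int_1^\infty H\le\log2$. With $\kappa=16G+2$, define
$$\psi(r)=\int_0^r\exp\Big(\int_\tau^\infty H\Big)d\tau,\qquad \phi_{\eta,L}(s,r)=e^{\kappa s}\big(1-s+\psi(r)\big)\quad(0\le s\le1).$$
In all cases used below, $\psi$ is finite. It is concave, $\psi'\ge1$, and $\psi'\le2$ on $[1,\infty)$. The function $\phi=\phi_{\eta,L}$ satisfies
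$$\phi(0,r)\ge1+r,\qquad \phi_s>4\lambda\eta\,\phi''+(\gamma+4\lambda\eta\mu)\phi'\quad(r>0). \tag{7}$$
To check the second inequality, divide it by $e^{\kappa s}$. The left side is at least $\kappa r-1$. The right side equals $-\psi'\le-1$ for $r\le1$, and is at most $16Gr$ for $r>1$.

We use three choices.

**(B1)** If $\eta=1$ on $(0,1]$ and $L=0$, then $\int_0^1H\le C$. Hence $\phi(1,r)\le Cr$.

**(B2)** Assume (D), and take $\eta=\min\{1,\sqrt{r(1+g)}\}$ and $L=\infty$. Then $H\le C\big(1+g+\sqrt{(1+g)/r}\big)$ on $(0,1]$. Again $\phi(1,r)\le Cr$.

**(B3)** Let $\eta$ be constant on $(0,1]$, with $\theta:=(m-1)\eta\le1/2$. We always have $\int_r^1\mu\le\theta\log(1/r)$. For $1\le L<\infty$, splitting the integral at $1/L$ gives $\int_0^1\mu\le1+\theta\log L$. Thus, with $C$ depending also on $\eta$,
$$\phi_{\eta,\infty}(1,r)\le C(1+r),\qquad \phi_{\eta,L}(1,r)\le CL^\theta r.$$

**Lemma 6 (weights).** Let $v>0$ be $C^{1,2}$ for $0<s\le1$, with $v_s\ge Av$ for all $A\in\mathcal A$. Put $w=v^{1/m'}$ and suppose $|Dw|\le Lw$, which is no condition if $L=\infty$. Then
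$$\Psi=\phi_{\eta,L}(s,r)\big(w(s,x)+w(s,y)\big)$$
satisfies $\Psi_s\ge\mathcal L\Psi$ off the diagonal, for all $A\in\mathcal A$.

*Proof.* By symmetry it suffices to treat $\phi\,w(s,x)$. Since $m'-1=1/(m-1)$,
$$w_s-Aw\ge\frac{\lambda|Dw|^2+|\sigma^TDw|^2}{(m-1)w}.$$
Also $(q(x)-c)e=\sigma(x)\Sigma^Te+2\lambda\eta e$. The product rule therefore gives
$$
\begin{aligned}
(\partial_s-\mathcal L)(\phi w)\ge{}& w(\phi_s-\mathcal L\phi)+\Big[\frac{\phi\,|\sigma^TDw|^2}{(m-1)w}-2\phi'|\Sigma^Te|\,|\sigma^TDw|\Big]\\
&+\lambda\Big[\frac{\phi\,|Dw|^2}{(m-1)w}-4\eta\phi'|Dw|\Big].
\end{aligned}
$$
Completing the square, the first bracket is at least $-(m-1)w|\Sigma^Te|^2(\phi')^2/\phi$. In the same way the second is at least $-4(m-1)\eta^2w\phi'/r$. If $L<\infty$, the second is also at least $-4\eta Lw\phi'$. So it is at least $-4\eta\mu w\phi'$. Now use (6) and (7). ∎

## 4. The root estimate

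**Proposition 7.** Let $\mathcal A$ be regular. If $0\le h\in C_b$ and $|h(x)-h(y)|\le1+|x-y|$, then $(S_1h^m)^{1/m}$ is $C$-Lipschitz.

*Proof.* Let $v=S_sh^m$, let $\varphi$ be a Lyapunov function, and let $\phi$ be the barrier (B1). Put
$$a=(v-\varepsilon\varphi)_+^{1/m},\qquad d=(v+\varepsilon\varphi)^{1/m}.$$
The functions $v-\varepsilon\varphi$ and $v+\varepsilon\varphi$ are a subsolution and a supersolution of the Bellman equation. Hence
$$a_s\le\sup_A\Big[Aa+(m-1)\frac{qDa\cdot Da}{a}\Big]\ \text{ where }a>0,\qquad d_s\ge\sup_A\Big[Ad+(m-1)\frac{qDd\cdot Dd}{d}\Big].$$

The function $\Phi=a(s,x)-d(s,y)-\phi(s,r)$ is nonpositive at $s=0$, on the diagonal, and outside a compact set. Suppose it has a positive maximum over $0\le s\le1$. At that point $a-d>\phi$, and
$$Da(x)=Dd(y)=\phi'e,\qquad \phi_s\le a_s-d_s,\qquad Aa(x)-Ad(y)\le\mathcal L\phi\quad(A\in\mathcal A).$$
We have $\lambda/a\le\lambda/d$, and by Cauchy–Schwarz
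$$\frac{|\sigma(x)^Te|^2}{a}-\frac{|\sigma(y)^Te|^2}{d}\le\frac{|\Sigma^Te|^2}{a-d}\le\frac{|\Sigma^Te|^2}{\phi}.$$
Together with (6), this gives
$$\phi_s\le\sup_A\Big[\mathcal L\phi+(m-1)|\Sigma^Te|^2\frac{(\phi')^2}\phi\Big]\le4\lambda\eta\phi''+\gamma\phi',$$
which contradicts (7). So $\Phi\le0$. Take $s=1$ and let $\varepsilon\to0$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 2

Part (a) at $t=1$ follows from Lemma 5 with $\Psi=2k\phi$ and the barrier (B1), by (6) and (7).

For the endpoint $p=m'$ under (D), take $t=1$, the barrier (B2) and $v=S_s(k+\varepsilon)^{m'}$. Apply Lemmas 5 and 6 and let $\varepsilon\to0$.

Now let $p>m'$ and $t=2$. Put $\delta=p/m'-1>0$. Fix a constant $\eta\in(0,1]$ such that $\theta=(m-1)\eta$ satisfies
$$\theta\le\tfrac12,\qquad \theta p/m\le\delta/2.$$

*Step 1: decomposition of the weight.* Assume first that $k\ge1$. For the finitely many integers $n\ge0$ with $2^n\le\sup k$, define
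$$v_n(s)=S_s\big[(k\wedge2^n)^p\big],\qquad w_n=v_n^{1/m'},\qquad W_n(s)=w_n(s,x)+w_n(s,y).$$
Where $2^n\le k<2^{n+1}$, we have $2^{-n\delta}w_n(0)=2^n$. So $k\le2\sum_n2^{-n\delta}w_n(0)$, and (2) gives
$$f(x)-f(y)\le4(1+r)\sum_n2^{-n\delta}W_n(0).$$

*Step 2: the interval $[0,1]$.* Apply Lemmas 5 and 6 with $\Psi=4\phi_{\eta,\infty}\sum_n2^{-n\delta}W_n$. By (B3),
$$u(1,x)-u(1,y)\le C_1(1+r)\sum_n2^{-n\delta}W_n(1). \tag{8}$$

*Step 3: the interval $[1,2]$.* We have $1\le v_n\le2^{np}$. For $s\ge1$, apply Proposition 7 to $h=(2^{-np}v_n(s-1))^{1/m}$, which takes values in $[0,1]$. It shows that $v_n(s)^{1/m}$ is $C2^{np/m}$-Lipschitz. Since $v_n\ge1$ and $w_n=(v_n^{1/m})^{m-1}$,
$$|Dw_n(s)|\le L_nw_n(s)\quad(s\ge1),\qquad L_n=C_2\,2^{np/m}\ge1.$$
By (8), Lemmas 5 and 6 apply to $u(1+s)$ with
$$\Psi=C_1\sum_n2^{-n\delta}\phi_{\eta,L_n}(s,r)\,W_n(1+s).$$
All terms use the same $\eta$, hence the same operators $\mathcal L$. By (B3), the choice of $\theta$, and $v_n(2)\le S_2k^p$,
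$$u(2,x)-u(2,y)\le Cr\sum_n2^{-n\delta}L_n^\theta\,W_n(2)\le Cr\Big[\big(S_2k^p(x)\big)^{1/m'}+\big(S_2k^p(y)\big)^{1/m'}\Big]. \tag{9}$$

*Step 4: homogeneity.* For general $k\ge0$, fix $x,y$ and a number
$$\Lambda>(S_2k^p(x))^{1/p}+(S_2k^p(y))^{1/p}.$$
The function $u/\Lambda$ solves (4), and its datum satisfies (2) with $\tilde k=\max\{1,k/\Lambda\}$. At $x$ and $y$ we have $S_2\tilde k^p\le1+\Lambda^{-p}S_2k^p\le2$. So (9) gives $|u(2,x)-u(2,y)|\le C\Lambda r$. ∎

### Proof of Theorem 1

Lemma 4 and (F1) give non-explosion and $P_tV\le e^{Mt}V$.

Mollify $\sigma$ and $b$ with the same kernel. Since $Q_e$ is convex, the mollified coefficients satisfy $(H_m)$ with the same $\lambda$ and $g$. For these coefficients and for $f,k,h\in C_b$, parts (a)–(c) follow from Theorem 2(b) and Proposition 7. By (F1) the inequalities pass to the original coefficients.

If $f,k,h$ are bounded and Borel, mollify them with a common kernel. This preserves their hypotheses. The mollifications converge boundedly and almost everywhere, and $P_t(x,\cdot)$ is absolutely continuous. So the inequalities pass to the limit.

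For general $f$ and $k$, the truncations $(-n)\vee(f\wedge n)$ and $k\wedge(2n/\sqrt t)$ satisfy (2). Moreover
$$|f(z)|\le|f(0)|+(k(z)+k(0))(\sqrt t+|z|).$$
By Hölder's inequality, $P_t|f|$ is finite wherever $P_tk^p$ is. Dominated convergence gives (3).

For (d), let $u=o(\varphi)$, let $X$ be the diffusion started at $x$, and let $\tau_R$ be the minimum of $t$ and its exit time from the ball of radius $R$. By (F2), (F3) and continuity,
$$u(t,x)=\mathbb E\,u(t-\tau_R,X_{\tau_R}).$$
These random variables are uniformly integrable, because $|u|\le\varepsilon\varphi+C_\varepsilon$ and $\mathbb E\,\varphi(t-\tau_R,X_{\tau_R})\le\varphi(t,x)$. Let $R\to\infty$. ∎

## 6. Proof of Theorem 3

### Part (a)

It suffices to treat $N=6$, since dummy variables can be added. The idea is as follows. A noise rotates a plane $y\in\mathbb R^2$ near its origin, and its Itô correction pushes nearby points apart. A third variable $z$ records the rotation, so that averaging does not cancel this expansion. Three fast variables determine the spatial scale on which the rotation acts.

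**Step 1: a model operator.** Use coordinates $(y,z,\xi)\in\mathbb R^2\times\mathbb R\times\mathbb R^3$, and write $y^\perp=(-y_2,y_1)$. Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. An absolute constant $K\ge1$ will be chosen in Step 2, and a small $\varepsilon_0>0$ with $2K\varepsilon_0\omega(1)\le1$ in Step 4. Let
$$a\in C_c^\infty(\{0<|\xi|<1\}),\qquad 0\le a(\xi)\le\varepsilon_0\,\frac{\omega(|\xi|)}{|\xi|}. \tag{10}$$
Define
$$\chi=\chi_0\Big(\frac{|y|}{K|\xi|}\Big),\qquad v_a(y,\xi)=a(\xi)\,(\chi y^\perp,1,0),\qquad A_a=\Delta+\operatorname{tr}\big((v_a\otimes v_a)D^2\big).$$
The field $v_a$ is smooth and bounded, with bounded derivatives. Let $P^a_t$ be the semigroup of $A_a$.

In polar coordinates $(\varrho,\vartheta)$ for $y$, we have $f=e^{-\varrho^2}\varrho\cos(\vartheta-z)$ and
$$\operatorname{tr}\big((v_a\otimes v_a)D^2u\big)=a^2\big[u_{zz}+2\chi u_{z\vartheta}+\chi^2(u_{\vartheta\vartheta}+\varrho u_\varrho)\big].$$
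Thus $u=h(t,\varrho,\xi)\,\varrho\cos(\vartheta-z)$ solves $u_t=A_au$ with $u(0)=f$, provided that
$$h_t=h_{\varrho\varrho}+\frac3\varrho h_\varrho+a^2\chi^2\varrho h_\varrho+\Delta_\xi h+\big(a^2(2\chi-1)-1\big)h,\qquad h(0)=e^{-\varrho^2}. \tag{11}$$

Regard $\varrho$ as $|Y|$ with $Y\in\mathbb R^4$. Then (11) is a heat equation on $\mathbb R^4\times\mathbb R^3$ with smooth bounded drift and potential. It has a smooth bounded solution, radial in $Y$. The corresponding $u$ is smooth and has at most linear growth, so $u=P^a_tf$. In particular, with $e_1=(1,0)$,
$$P_t^af(0,0,0)=0,\qquad P_t^af(\varepsilon e_1,0,0)=\varepsilon\,h(t,\varepsilon,0). \tag{12}$$

**Step 2: a lower bound for $h$.** Let $B$ and $B'$ be independent Brownian motions in $\mathbb R^4$ and $\mathbb R^3$. Put
$$\xi_s=\sqrt2B'_s,\qquad dY_s=\sqrt2\,dB_s+a^2\chi^2Y_s\,ds,\qquad Y_0=0,$$
where the coefficients are evaluated at $(|Y_s|,\xi_s)$. By (10), $a\chi|Y|\le2K\varepsilon_0\omega(1)\le1$. Conditioning on the whole path of $\xi$, Itô's formula gives $\mathbb E[\,|Y_s|^2\mid\xi\,]\le10s$. Since $1-\chi\le(|Y|/(K|\xi|))^{1/2}$, it follows that
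$$\mathbb E[1-\chi\mid\xi]\le(10s)^{1/4}(K|\xi_s|)^{-1/2}.$$

Let $\pi_s(\xi)=(4\pi s)^{-3/2}e^{-|\xi|^2/4s}$ be the density of $\xi_s$. The Feynman–Kac formula and Jensen's inequality give
$$
\begin{aligned}
\log h(t,0,0)&\ge\mathbb E\Big[-|Y_t|^2-t+\int_0^ta^2(2\chi-1)\,ds\Big]\\
&\ge-11t+\int_{\mathbb R^3}a(\xi)^2\int_0^t\pi_s(\xi)\Big(1-\frac{2(10s)^{1/4}}{(K|\xi|)^{1/2}}\Big)ds\,d\xi .
\end{aligned}
$$
By scaling, there are absolute constants $c_1,c_2\in(0,\infty)$ with
$$\int_0^{|\xi|^2}\pi_s(\xi)\,ds=\frac{c_1}{|\xi|},\qquad \int_0^\infty s^{1/4}\pi_s(\xi)\,ds=\frac{c_2}{|\xi|^{1/2}}.$$
Fix $K\ge1$ with $2\cdot10^{1/4}c_2K^{-1/2}\le c_1/2$. If $a$ is supported in $\{|\xi|^2\le t\}$, then
$$\log h(t,0,0)\ge-11t+\frac{c_1}2\int_{\mathbb R^3}\frac{a(\xi)^2}{|\xi|}\,d\xi. \tag{13}$$

For every $n$,
$$\int_{|\xi|<1/n}\frac{\omega(|\xi|)^2}{|\xi|^{3}}\,d\xi=4\pi\int_0^{1/n}\frac{\omega(r)^2}r\,dr=\infty.$$
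So we can choose $a_n$ satisfying (10), supported in $\{0<|\xi|<1/n\}$, with $\int a_n^2/|\xi|\ge n$. By (13), the corresponding solutions of (11) satisfy
$$h_n(t,0,0)\to\infty\quad\text{for every }t>0. \tag{14}$$

**Step 3: one operator containing all the models.** Choose, in this order:

- $\varepsilon_n\in(0,1)$ such that $h_n(t,\varepsilon_n,0)\ge h_n(t,0,0)-1$ for $0\le t\le n$;
- $M_n\ge1$ such that $\mathbb P(\sup_{s\le n}|\xi_s|\ge M_n)\le\varepsilon_n$;
- $R_n\ge1$ such that $\|D_\xi v_{a_n}\|_\infty\le\varepsilon_0R_n$.

Take disjoint balls $U_n=B(\zeta_n,R_nM_n)\subset\mathbb R^3$ tending to infinity. Place them so far apart that there is a smooth $\varepsilon_0$-Lipschitz function $\rho\ge0$ on $\mathbb R^3$ equal to $(R_n^2-1)^{1/2}$ on $U_n$. A sum of wide bumps with disjoint supports will do.

In coordinates $(y,z,\zeta)$ on $\mathbb R^6$, let $\Pi$ be the projection onto the $\zeta$ variables. Set
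$$v(y,\zeta)=\sum_nv_{a_n}\Big(y,\frac{\zeta-\zeta_n}{R_n}\Big),\qquad \sigma=\rho(\zeta)\Pi+\frac{v\otimes v}{|v|},$$
where the last term is $0$ if $v=0$. Since $\Pi v=0$, the matrix $q=I+\sigma^2=I+\rho^2\Pi+v\otimes v$ is smooth.

**Step 4: the modulus of $\sigma$.** The map $y\mapsto\chi y^\perp$ has an absolute Lipschitz constant and is bounded by $2K|\xi|$. Hence, for $|y-y'|\le1$,
$$|v_a(y,\xi)-v_a(y',\xi)|\le CK\varepsilon_0\,\frac{\omega(|\xi|)}{|\xi|}\min\{|y-y'|,|\xi|\}\le CK\varepsilon_0\,\omega(|y-y'|).$$
The last step uses that $\omega$ is nondecreasing and $\omega(r)/r$ is nonincreasing.

Both $v$ and $\rho$ are $\varepsilon_0$-Lipschitz in $\zeta$, and $r\le\omega(r)/\omega(1)$ on $[0,1]$. The map $v\mapsto v\otimes v/|v|$ is Lipschitz. Thus $\sigma$ has modulus at most $C\varepsilon_0(K+1/\omega(1))\,\omega$ on $[0,1]$, with $C$ absolute. Fix $\varepsilon_0$ so small that this is at most $\omega$. In particular $\sigma$ grows at most linearly, so $A=\operatorname{tr}(qD^2)$ has a Lyapunov function $e^{Mt}(1+|x|^2)$.

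**Step 5: conclusion.** On $\{\zeta\in U_n\}$, the substitution $\zeta=\zeta_n+R_n\xi$ turns $A$ into $A_{a_n}$. The function $f$ does not depend on $\zeta$, and $|f|\le1$. By (F1) and the choice of $M_n$,
$$|P_tf(y,z,\zeta_n)-P_t^{a_n}f(y,z,0)|\le2\varepsilon_n\qquad(t\le n).$$
With (12), this gives
$$\frac{P_tf(\varepsilon_ne_1,0,\zeta_n)-P_tf(0,0,\zeta_n)}{\varepsilon_n}\ge h_n(t,0,0)-5\qquad(t\le n).$$
By (14), $P_tf$ is not globally Lipschitz for any $t>0$. ∎

### Part (b)

Let $N=1$, $\lambda=1$, $\sigma(x)=Mx$ and $b(x)=-(m-1)M^2x$. Then $(H_m)$ holds with $g=0$ for every $M$. The diffusion solves the affine equation
$$dX=-(m-1)M^2X\,ds+\sqrt2MX\,dW+\sqrt2\,dB,$$
with $W$ and $B$ independent Brownian motions. Thus $X_1^x=xJ+X^0_1$, where $J=\exp(\sqrt2MW_1-mM^2)$, and all moments are finite.

Let $\nu=p/(p-1)>m$, $f=|x|^\nu$ and $k=\nu|x|^{\nu-1}$. Then (2) holds and $k^p=\nu^pf$. The function $U=P_1f$ is positive and $C^1$. Inequality (3) would give $|U'|\le2C\nu U^{1/p}$, so that
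$$U(x)^{1/\nu}=\|xJ+X_1^0\|_{L^\nu}$$
would be $2C$-Lipschitz in $x$. Letting $x\to\infty$ gives
$$2C\ge\|J\|_{L^\nu}=e^{(\nu-m)M^2}.$$
This is impossible for a constant independent of $M$. ∎
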